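\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbP}{\mathbb P}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbC}{\mathbb C}
\newcommand{\mbE}{\mathbb E}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oF}{\overline F}
\newcommand{\Mo}{M^\circ}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
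\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Semisimple F-CohFTs outside the Givental orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Givental--Teleman reconstruction holds for semisimple F-cohomological field theories on the moduli spaces of curves of compact type. Borot, Ragni and Rossi proved that it holds if the genus one vector is invertible. We prove that it fails for every non-invertible vector. The reason is a new infinite dimensional family of rank one partial CohFTs, which vanish in genus one and are supported on trees of hyperelliptic curves. For every rational $s$ with $47/24\le s<2$, the family contains a nontrivial theory whose genus $g$ class has complex degree $sg$. We also reduce the classification of all semisimple theories to rank one. This gives reconstruction for homogeneous theories of non-resonant conformal dimension, and confirms a conjecture of Arsie, Buryak, Lorenzoni and Rossi on the extended $2$-spin theory.
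\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

Teleman's theorem \cite{Tel12} says that a semisimple cohomological field theory (CohFT) is obtained from its degree zero part by the action of the Givental group. In the homogeneous case, the whole theory is then determined by its Frobenius manifold.

Arsie, Buryak, Lorenzoni and Rossi \cite{ABLR23} extended Givental's half of this picture to flat F-manifolds and F-CohFTs. They defined a group $G_+$ of $R$-matrices and used it to construct an F-CohFT from any semisimple flat F-manifold and any vector $G_0$, which records the degree zero class in genus one. They observed that Teleman's half fails on the moduli spaces of stable curves, and suggested restricting to curves of compact type in order to restore it. Borot, Ragni and Rossi \cite{BRR26} then proved that $G_+$ is transitive on compact type when $G_0$ is invertible in the algebra of the theory.

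For a semisimple CohFT, invertibility is automatic. For an F-CohFT, it is a serious restriction. The homogeneous theories of \cite{ABLR23} can be invertible only if all the exponents $\delta_1,\ldots,\delta_N$ of the flat F-manifold coincide, and the motivating example, the extended $2$-spin theory of \cite{BR21}, is not invertible. In this paper, we settle the question of transitivity for all the remaining semisimple theories on compact type. The results are the following.
\begin{itemize}
\item {\it New theories}. There is an infinite dimensional family of rank one partial CohFTs on compact type that vanish in genus one. Its number of parameters in genus $g$ grows faster than any polynomial in $g$ (Theorem \ref{theorem:existence}).
\item {\it The range of Teleman's theorem}. The group $G_+$ is transitive on the theories with a given semisimple degree zero part if and only if $G_0$ is invertible. Every homogeneous semisimple flat F-manifold has homogeneous extensions outside the Givental orbits, of infinitely many conformal dimensions (Theorem \ref{theorem:main}).
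\item {\it Reconstruction without invertibility}. A homogeneous semisimple theory of conformal dimension $\gamma$ is one of those constructed in \cite{ABLR23}, unless one of the numbers $\gamma+2\delta_i$ is a positive rational (Corollary \ref{corollary:nonresonant}).
\end{itemize}

The paper is organized as follows.

In Section \ref{section:reduction}, we reduce the classification to rank one, treat homogeneous theories, and prove the conjecture of \cite[Section 4.4.1]{ABLR23} on the extended $2$-spin theory.

A rank one theory can be built one genus at a time, by extending a class from the boundary of the moduli space. The groups containing the obstructions are not known. We therefore require all classes to be supported on the locus of curves with hyperelliptic components. In Section~\ref{section:homology}, we introduce the corresponding obstruction groups and prove that they stabilize when the genus grows. In Section \ref{section:vanishing}, we show that the stable obstructions vanish for reasons of weight. Finally, in Section \ref{section:construction}, we construct the new theories.

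Let us indicate what we take from earlier work. The rank one theories on compact type that were known to us are those in the Givental orbits, see \cite{BR25}. The additional symmetries found in \cite{BGU24} act trivially on compact type. Pandharipande and Zvonkine \cite{PZ19} built non-semisimple CohFTs from classes that vanish on the boundary. Our theories also start with such a class, but in rank one it forces nonzero classes in infinitely many higher genera, and the difficulty is to produce them. The stratification by the type of the root component, and the use of its Euler classes, are due to Teleman \cite{Tel12}; we use them in a dual form, near the top tautological degree. The proof of stability follows the method of Galatius, Kupers and Randal-Williams \cite{GKRW19}. The nilpotence argument in Theorem \ref{theorem:reduction} is an elementary cohomological analogue of \cite{Voe95}.

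\section{Semisimple F-CohFTs on compact type}\label{section:reduction}

In this section, we show that the theories with a given semisimple flat F-manifold of dimension~$N$ correspond to $N$-tuples of theories of rank one.

\subsection{Theories of rank one}

We write $M_{g,n}$ for the moduli stack of stable curves of compact type and $\Mo_{g,n}$ for the locus of smooth curves. Marked points, or legs, are numbered from $0$, and leg $0$ is called the root. By a {\it theory} we mean an F-CohFT with unit on compact type, that is, a system of maps
$$
c_{g,n+1}\colon V^*\otimes V^{\otimes n}\to H^\even(M_{g,n+1},\mbC)
$$
with the following properties \cite[Definition 3.1]{ABLR23}, \cite{BRR26}. It is $S_n$-equivariant. Inserting the unit $e\in V$ is the pull-back under the forgetful map, and $c_{0,3}(e^\alpha\otimes e_\beta\otimes e)=\delta^\alpha_\beta$. The pull-back to a boundary divisor is the product of the classes of the two sides, with the output of one side contracted with an input of the side containing the root.

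The degree zero part consists of a commutative algebra structure on $V$ and a vector $G_0\in V$, given by $c_{1,1}$. The groups $G_+=\Id+z\,\mathrm{End}(V)[[z]]$ and $\mathrm{GL}(V)$ act on theories as in \cite[Section 4]{ABLR23}, where each tree is to be weighted by $1/|\Aut|$, as noted in \cite{BRR26}.

A theory of rank one is the same as a sequence $b_g\in H^\even(M_{g,1},\mbC)$, $g\ge1$, such that $b_{g+h}$ restricts to $\pi^*b_g\otimes b_h$ on $M_{g,2}\times M_{h,1}$. Differentiating the action of $\exp(tz^k)$ on the theory $b_g=1$ gives the classes
$$
p_k=\kappa_k+(-\psi_0)^k-\sum_{i=1}^n\psi_i^k+\sum_\xi\xi_*\frac{(\psi')^k-(-\psi'')^k}{\psi'+\psi''}\in H^{2k}(M_{g,n+1}),\qquad k\ge1.
$$
Here $\xi$ runs over the gluing maps of the boundary divisors, and $\psi'$ belongs to the side of the root. The axioms imply that
\begin{gather}\label{eq:primitive}
\xi^*p_k=p_k\otimes1+1\otimes p_k,\qquad \pi^*p_k=p_k,
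\end{gather}
where $\pi$ forgets a leg other than the root.

\subsection{Reduction to rank one}

Consider a flat F-manifold with vector potential $\oF$ that is semisimple at the origin. Let $H_i(t)$, $\Psi(t)$ and $R(z,t)$ be the functions and matrices associated to it in \cite[Section 1.2]{ABLR23}, with $H_i(0)=1$. For an $N$-tuple $b=(b^1,\ldots,b^N)$ of rank one theories, put
$$
c^{\oF,b}:=\Psi^{-1}(0)R^{-1}(-z,0).(b^1\oplus\cdots\oplus b^N).
$$
For $b^i_g=(G_0^i)^g$, this is the restriction to compact type of the theory $c^{\oF,G_0}$ of \cite[Section~4.4]{ABLR23}, whose vector potential is $\oF$.

\begin{theorem}\label{theorem:reduction}
Every theory with vector potential $\oF$ is equal to $c^{\oF,b}$ for a unique $b$.
\end{theorem}
\begin{proof}
The vector potential determines the genus zero classes, since boundary strata span the homology of $\oM_{0,n}$. After applying the inverse group element, we may therefore assume that in genus zero $c(e^{i_0}\otimes e_{i_1}\otimes\cdots\otimes e_{i_n})$ is $1$ if all the indices agree and $0$ otherwise. It is enough to show that classes with unequal indices vanish in every genus, for the theory is then a direct sum. We use induction on $g$. Let $\alpha_0\in H^*(M_{g,n+1})$ be such a class, say with $i_1\ne i_0$. Let $\alpha_m$ be the class with $m$ further legs $y_1,\ldots,y_m$, all carrying $e_{i_1}$.

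Consider the universal curve over $M_{g,n+1}$, with moving point $y$ and sections $D_0,D_1$. On it, define the divisor
$$
Z=D_1-D_0+\sum_\Delta Z_\Delta,
$$
where $\Delta$ runs over the boundary divisors of $M_{g,n+1}$ that separate $0$ from $1$. The term $Z_\Delta$ is either the divisor over $\Delta$ where $y$ is on the side of $1$, or minus the divisor where $y$ is on the side of $0$. If one of the sides is rational, we choose that side. Then $Z$ has degree zero on each component of each fiber. Let $Z_j$ be its pull-back to $M_{g,n+1+m}$ by $y=y_j$.

Let $\rho$ forget $y_m$. We claim that $\rho_*(\alpha_mZ_m)=\alpha_{m-1}$. The section $y_m=1$ contributes $\alpha_{m-1}$, and the section $y_m=0$ contributes zero. Each other component of $Z_m$ is of one of two kinds. If both of its sides have positive genus, then $\alpha_m$ vanishes on it by induction. Otherwise $y_m$ lies on a rational side with at least four special points. Then the restriction of $\alpha_m$ comes from the other side, and $\rho_*$ kills it. This proves the claim.

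Hence $\alpha_0$ is the push-forward of $\alpha_mZ_1\cdots Z_m$. Each $Z_j$ vanishes on the fibers of the proper map $M_{g,n+1+m}\to M_{g,n+1}$. The product therefore lies in the $m$-th step of the Leray filtration, which is zero for $m>2\dim M_{g,n+1}$.
\end{proof}

\begin{lemma}\label{lemma:stabilizer}
If $R\in G_+$ transforms a direct sum of rank one theories into another such sum, then $R$ is diagonal.
\end{lemma}
\begin{proof}
Diagonal matrices preserve direct sums. If $R$ is not diagonal, we can thus assume that $R=\Id+R_kz^k+\ldots$ with $(R_k)^i_j\ne0$ for some $i\ne j$. In genus zero, the degree $k$ part of the transformed class with output $e^i$ and inputs $e_j,e_i,\ldots,e_i$ is $-(R_k)^i_j\psi_1^k$. This is nonzero if there are at least $k+2$ inputs.
\end{proof}

\subsection{Homogeneous theories}

Suppose now that the flat F-manifold is homogeneous, with Euler field $E=\sum((1-q_\alpha)t^\alpha+r^\alpha)\partial/\partial t^\alpha$. Then $E(H_i)=\delta_iH_i$ for some constants $\delta_i$, and we take for $R$ the unique homogeneous $R$-matrix \cite[Section 1.4]{ABLR23}. Let $\Deg$ multiply $H^{2p}$ by $p$. A theory is homogeneous of conformal dimension $\gamma$ if, for $v=e^{\alpha_0}\otimes e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_n}$,
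\begin{gather}\label{eq:homogeneity}
\Big(\Deg+q_{\alpha_0}-\sum_{j=1}^nq_{\alpha_j}-\gamma g\Big)c_{g,n+1}(v)+\pi_*c_{g,n+2}(v\otimes r^\beta e_\beta)=0.
\end{gather}
We say that a rank one theory has {\it slope} $s$ if $\Deg b_g=sg\,b_g$ for all $g$.

\begin{theorem}\label{theorem:homogeneous}
The theory $c^{\oF,b}$ is homogeneous of conformal dimension $\gamma$ if and only if $b^i$ has slope $\gamma+2\delta_i$ for every $i$.
\end{theorem}
\begin{proof}
By \cite[Proposition 4.11]{ABLR23}, the formal shift of $c^{\oF,G_0}$ to the point $t$ is obtained by applying $\Psi^{-1}(t)R^{-1}(-z,t)$ to the direct sum of the theories with classes $(G_0^i)^gH_i(t)^{1-2g-n}$ on $M_{g,n+1}$. The proof is a comparison of sums over trees with vertices colored by $1,\ldots,N$. Its only operations on a vertex of positive genus are multiplication by tautological classes and push-forward along maps that forget a leg other than the one pointing to the root. By the projection formula, it remains valid when $(G_0^i)^g$ is replaced by the pull-back of $b^i_g$.

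Split the $b^i_g$ into homogeneous components. Consider a term of the resulting sum, in which the vertex $v$ has genus $g_v$, color $i_v$ and a component of complex degree $m_v$. The computation of the degrees of the leg, edge and translation factors in the proof of \cite[Theorem 4.10]{ABLR23} shows that $\Deg+E$ multiplies this term by
$$
\sum_jq_{\alpha_j}-q_{\alpha_0}+\sum_v(m_v-2\delta_{i_v}g_v).
$$
At $t=0$, the derivative along $E$ is the last term of \eqref{eq:homogeneity}. So the left-hand side of \eqref{eq:homogeneity} is the sum over trees with one distinguished vertex, at which $b_g^i$ is replaced by $\dot b^i_g:=(\Deg-(\gamma+2\delta_i)g)b^i_g$.

If all $\dot b^i_g$ vanish, then so does this sum. Otherwise, take $n=0$ and the least $g$ for which some $\dot b_g^i$ is nonzero. The lowest degree part of the sum is then the lowest degree part of the nonzero vector $\sum_i\Psi^{-1}(0)e_i\,\dot b^i_g$.
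\end{proof}

\begin{corollary}\label{corollary:nonresonant}
If none of the numbers $\gamma+2\delta_i$ is a positive rational, then every homogeneous theory of conformal dimension $\gamma$ with vector potential $\oF$ has the form $c^{\oF,G_0}$.
\end{corollary}
\begin{proof}
A rank one theory of slope zero has the form $b_g=G^g$. If the slope is not a nonnegative rational, then $b_g=0$ for all $g\ge1$.
\end{proof}

\subsubsection{Example: extended $2$-spin theory}

Let $c^{2,\ext,(0,t)}$, $t\ne0$, be the shifted extended $2$-spin F-CohFT. We use the following facts from \cite[Sections 1.4.1 and 4.4.1]{ABLR23}. It is semisimple and homogeneous, with $\gamma=1$, $(\delta_1,\delta_2)=(0,-\frac12)$ and $G_0=(0,-t^2)$. The first rows of $\Psi$ and $R(z)$ are $(1,0)$, and $c_{g,1}(e^1)=\lambda_g$. The next statement was conjectured there.

\begin{corollary}
In the cohomology of the spaces of compact type, $c^{2,\ext,(0,t)}$ coincides with the theory $c^{\oF,G_0}$ reconstructed from its flat F-manifold and its vector $G_0$.
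\end{corollary}
\begin{proof}
Write the theory as $c^{\oF,b}$. By Theorem \ref{theorem:homogeneous}, $b^2$ has slope zero, so $b^2_g=(-t^2)^g$. The form of the first rows shows that only the one-vertex tree, without translations, contributes to $c_{g,1}(e^1)$. Thus $b^1_g=\lambda_g$, which vanishes on compact type.
\end{proof}

\section{Homology with hyperelliptic supports}\label{section:homology}

In this section, we introduce the groups that will contain our obstructions and prove their stability. Coefficients are rational. For mixed Hodge structures we use Saito's theory \cite{Sai90}, extended to stacks in \cite{Tub24}.

\subsection{Definition and operations}

Let $M$ be a product of spaces $M_{g_v,n_v}$, of total genus $g$. Let $Y\subset M$ be the closed substack of curves whose components are all rational, elliptic or hyperelliptic. For a smooth Deligne--Mumford stack $P$ with a morphism $p\colon P\to M$, define
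$$
h_d(P):=H_c^{2g+d}(Y,Rp_*\mbQ)^\vee.
$$
One can think of its elements as cycles in $P$ that lie close to $Y$ and are proper over $M$. Let $h_{d,w}(P)$ be the dual of the graded piece of weight $2g+w$. All the operations below are morphisms of mixed Hodge structures, up to Tate twists, so we replace $h_d$ by $\bigoplus_wh_{d,w}$ throughout. Since $h_d(M)=H^\BM_{2g+d}(Y)$, we have
\begin{gather}\label{eq:weights}
h_{d,w}(M)=0\quad\text{for }w>d.
\end{gather}

We say that a leg is {\it framed} if a nonzero tangent vector is chosen at it. For $U\subset M$, we write $U(i,j,\ldots)$ for the torus bundle of framings of the legs $i,j,\ldots$.

Gluing and forgetful maps are proper and pull $Y$ back to $Y$, so composing $p$ with one of them does not change $h(P)$. We therefore have push-forwards, K\"unneth isomorphisms, cap products with $H^*(P)$, and transfers $\pi^!$ along smooth proper maps. A smooth closed substack $S\subset P$ of codimension $c$ gives the Gysin sequence
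\begin{gather}\label{eq:Gysin}
\ldots\to h_d(P\setminus S)\to h_d(P)\to h_{d-2c}(S)\xrightarrow{\partial}h_{d-1}(P\setminus S)\to\ldots,
\end{gather}
and the composition $h_d(S)\to h_d(P)\to h_{d-2c}(S)$ is the cap product with the Euler class. For the zero section of the tangent line at the leg $i$, this becomes
\begin{gather}\label{eq:circle}
\ldots\to h_d(P(i))\to h_d(P)\xrightarrow{\psi_i}h_{d-2}(P)\xrightarrow{\partial_i}h_{d-1}(P(i))\to\ldots.
\end{gather}

We also need to smooth nodes. Let $\xi\colon D\to M$ be the gluing map of a boundary divisor, with normal bundle $\mathcal N$. Let $U\subset M$ and $U_D\subset D$ be open unions of strata such that smoothing the node takes curves of $U_D$ into $U$. Let $P\to U$ be the torus bundle of some line bundles on $M$, and let $P_D\to U_D$ be the torus bundle of their pull-backs and of $\mathcal N$. Verdier specialization along $D$, followed by restriction to the punctured normal bundle over $U_D$, gives a morphism $\xi^*Rp_*\mbQ_P\to Rp_{D*}\mbQ_{P_D}$. Its dual is the {\it tube map}
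$$
h_d(P_D)\to h_d(P).
$$
Topologically, it is induced by the inclusion of a punctured tubular neighborhood. Thus tube maps are associative, and they commute with cap products by classes from $M$, with open inclusions, and with the sequences \eqref{eq:Gysin} for strata transverse to $D$. Framings of the two branches of the node give a nonzero vector of $\mathcal N$. In this way, classes $x,y$ can be glued along framed legs to a class $x\circ y$.

If $P$ is a space of smooth curves with some framed legs, there is a more concrete description. Let $\widehat P\to Y$ be the restriction to $Y$ of the real oriented blow-up of $M$ along its boundary, with tangent directions at the framed legs \cite{KSV95}. Its fiber is a torus, with one circle for each node and each framed leg. Then $h_d(P)=H^\BM_{2g+d}(\widehat P)$, and $\circ$ is induced by the gluing maps of these spaces.

\subsection{Pointed hyperelliptic curves}

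For $a\ge1$ and $b\ge0$, let $C_{a,b}$ be the stack of smooth hyperelliptic curves $\Sigma$ of genus $a$ (elliptic if $a=1$) with a point $x$ and $b$ further points of $\Sigma\setminus x$, which may coincide.

\begin{lemma}\label{lemma:hyperelliptic}
Suppose that $(a,b)\ne(1,0)$ and that the weight $2a+w$ occurs in $H_c^{2a+d}(C_{a,b})$.\\
1. We have $d\ge\max(1,b-1)$. The same holds for the open substack where the points are distinct.\\
2. We have $3d-w\ge(a+b)/6$.
\end{lemma}
\begin{proof}
1. The hyperelliptic locus (or $M_{1,1}$) is affine of dimension $2a-1$, and each of the $b$ points moves in an affine curve. This gives $d\ge b-1$. If $b=1$ and $d=0$, the only term of the Leray spectral sequence has coefficients in $H^1(\Sigma)$. It vanishes, because the hyperelliptic involution acts by $-1$. If $b=0$, we use the same involution and the rational acyclicity of $\Mo_{0,2a+2}/S_{2a+2}$ to get $d\ge2a-2\ge2$.

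2. Put $\mu=3d-w$. Since $w\le d$, Part 1 gives
\begin{gather}\label{eq:first bound}
\mu\ge2d\ge\tfrac23(b+1).
\end{gather}
This settles the case $a=1$. For $a\ge2$, we claim that the weights of $H^j_c(C_{a,b})$ are at most $2j-4a+5(b+1)$.

Stratify $C_{a,b}$ by recording which of the $b+1$ points are equal, conjugate or Weierstrass. Consider a stratum on which they have $s$ distinct images in the quotient of $\Sigma$ by the involution. Let $T$ be the $\mathrm{PGL}_2$-torsor of identifications of this quotient with $\mbP^1$. Then $T$ fibers over the space of $s$ distinct points of $\mbP^1$. Let $S$ be the complement of these points. The fiber is a finite cover of the space of unordered configurations of the remaining $m\ge2a+2-s$ branch points in $S$. Its cohomology is a sum of cohomology groups of this configuration space with coefficients in $L^{\boxtimes m}$, for rank one local systems $L$ on $S$ with $L^{\otimes2}$ trivial.

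By the resolution of \cite{Get99}, each of these groups with compact supports is a subquotient of the $m$-point part of
$$
\Sym\big(H_c^*(S,L)\oplus H_c^*(S,\mbQ)[-1]\big),
$$
where the first summand counts for one point and the second for two. A generator of degree $q$ that counts for $l$ points has weight at most $2q-2l$. The exception is $H^1_c(S,L)$, where the weight can be larger by one. This space is odd and has dimension at most $s$. Hence the weights in degree $q$ are at most $2q-2m+s$, and the weights of $H_c^j(T)$ are at most $2j-4a-4+3s$.

The torsor becomes trivial when the branch points are ordered. So $H_c^j$ of the stratum is a quotient of $H_c^{j+6}(T)(3)$, and its weights are at most $2j-4a+3s+2$. This proves the claim. For $j=2a+d$, the claim gives $\mu\ge2a-5(b+1)$. Together with \eqref{eq:first bound}, we get $a\le\frac{17}4\mu$ and $b\le\frac32\mu$.
\end{proof}

\subsection{Low degrees}

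The group $h_0(\Mo_{1,1}(0))$ is spanned by a class $\tau$ that projects to the fundamental class of $M_{1,1}$.

\begin{lemma}\label{lemma:degree zero}
Let $P$ be the torus bundle of some line bundles on $M_{g,n}$, $n\ge1$, restricted to a nonempty open union of strata. Then $h_d(P)=0$ for $d<0$. The group $h_0(P)$ is one dimensional, spanned by the class $u$ obtained by gluing $g$ copies of $\tau$ to a framed rational curve.
\end{lemma}
\begin{proof}
By \eqref{eq:Gysin}, the groups in degrees $\le0$ do not depend on the open set or on the line bundles. So we take $P=M_{g,n}$ and stratify $Y$ by dual trees. Lemma \ref{lemma:hyperelliptic} and the affineness of $\Mo_{0,k}$ show that no stratum contributes for $d<0$. For $d=0$, only the closed strata contribute whose vertices are all trivalent rational or univalent elliptic. Each of their classes is proportional to $u$, because the space of framed rational curves is connected. They are nonzero, because $\lambda_g$ has nonzero integral over their closures in $\oM_{g,n}$ and vanishes outside compact type.
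\end{proof}

We have $u\circ u=u$. For $x\in h_{2k}(P)$ and an algebraic class $\alpha\in H^{2k}(P)$, define the number $\langle\alpha,x\rangle$ by $\alpha x=\langle\alpha,x\rangle u$. If the leg $i$ is framed, let $\tau_i$ be the operation of gluing $u\in h_0(\Mo_{1,2}(0,1))$ to it. Then $\tau_i^m$ is the gluing of $u\in h_0(\Mo_{m,2}(0,1))$.

\begin{lemma}\label{lemma:genus three}
Let $P$ be $\Mo_{3,n}$, $n\ge1$, with any set of framed legs.\\
1. The map $h_1(P)\to h_1(M_{3,n})$ is injective.\\
2. If the leg $i$ is not framed, there is a class $e\in h_2(P)$ with $\langle\psi_i,e\rangle=1$.
\end{lemma}
\begin{proof}
The stack $P$ is the complement of a normal crossing divisor in a vector bundle over $M_{3,n}$. By \eqref{eq:Gysin} and Lemma \ref{lemma:degree zero}, there is an exact sequence
$$
h_2(P)\to h_2(M_{3,n})\to\textstyle\bigoplus\mbQ\to h_1(P)\to h_1(M_{3,n}).
$$
The second map records the pairings with the boundary divisors and with the psi classes of the framed legs. So it is enough to show that the boundary divisors and all the psi classes are linearly independent on $h_2(M_{3,n})$.

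Label a boundary divisor by the pair $A=(a,I)$ formed by the genus and the legs of the side away from the root. Label $-\psi_i$ by $(0,\{i\})$ for $i\ne0$, and $-\psi_0$ by $(3,\{1,\ldots,n-1\})$. Put $E=(1,\emptyset)$. Suppose that a combination with coefficients $T(A)$ vanishes. Evaluate it on the closures of the strata that have one vertex of type $(0,4)$ or $(1,2)$, and all other vertices of type $(0,3)$ or $(1,1)$. We obtain, whenever the labels are defined,
\begin{align*}
T(A+B)+T(A+C)+T(B+C)&=T(A)+T(B)+T(C)+T(A+B+C),\\
T(E)&=T(A)+T(A+E).
\end{align*}
The second equation gives $T(2E)=0$ and $T(3E)=T(E)$. The first one, with $A=B=C=E$, then gives $T(E)=0$. Thus $T(A+E)=-T(A)$. Finally, the first equation with $A=(0,I)$ and $B=C=E$ gives $T(A)=0$. Hence $T=0$.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{proposition:stability}
The map $\tau_0\colon h_{d,w}(\Mo_{g,1}(0))\to h_{d,w}(\Mo_{g+1,1}(0))$ is surjective if $3d-w\le g/6$ and bijective if $3d-w+3\le g/6$.
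\end{proposition}
\begin{proof}
Call $3d-w$ the {\it cost} of a class. It is additive in tensor products. The degree one class of the circle of a node or of a framing has $(d,w)=(1,2)$, and so has cost $1$.

Let $W_g\subset Y\subset M_{g,1}$ be the open substack where the root lies on a component of positive genus. Let $\widehat W_g$ be the real blow-up over it, with framed root, and put $Q_{g,d}=H^\BM_{2g+d}(\widehat W_g)$. Then $Q_1$ is spanned by $\tau$ and a class of cost $1$. We claim that for $g\ge2$ all classes of $Q_g$ have cost at least $g/6$. A circle bundle cannot lower the minimal cost, so we may prove this with unframed root.

Consider a curve of $W_g$, whose root component has genus $a$. On each path leading away from this component, cut the node just before the next component of positive genus. This leaves a central curve with $r$ new legs and rational tails, together with $r$ curves in $W_{g_1},\ldots,W_{g_r}$. The data $(a;g_1,\ldots,g_r)$ stratify $W_g$. Up to a finite quotient, the blow-up over a stratum is a torus bundle over the product of the blow-ups of the $W_{g_i}$ and of the space of central curves.

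The latter blow-up is proper over $C_{a,r}$. Its Leray spectral sequence \cite{Tot96} has a term for each partition of the $r$ legs into $b$ blocks. This term is a sum of copies of $H^*_c(C_{a,b})$, with degree raised by $r-b$ and weight raised by $2(r-b)$. As $(a,b)\ne(1,0)$, Lemma \ref{lemma:hyperelliptic} bounds its cost from below by $(a+b)/6+r-b\ge(a+r)/6$. By induction, each $W_{g_i}$ contributes at least $(g_i-1)/6$. The total is at least $g/6$, as claimed.

Now filter $Y\subset M_{g,1}$ by the closed substacks $F^r$ on which the maximal rational subcurve containing the root has at least $r$ branches attached to it. Here $F^1=Y$ and $F^1\setminus F^2=W_g$. Taking all genera together, the framed blow-up over $F^r\setminus F^{r+1}$ is $(\FM_r\times\widehat W^r)/S_r$, where $\FM_r$ is the compactified configuration space of $r$ points in the plane. The sum of the homology groups of the strata is therefore
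$$
\bigoplus_{r\ge1}H_*(\FM_r)\otimes_{S_r}Q^{\otimes r},\qquad Q=\bigoplus_gQ_g.
$$
This is the free Gerstenhaber algebra on $Q$, that is, the free graded commutative algebra on a basis of Lie words in $Q$. The bracket has cost $1$. So a Lie word of genus $g$ and length $l\ge2$ has cost at least $(g-l)/6+l-1\ge g/6$. Thus every generator other than $\tau$ has cost at least one sixth of its genus.

The map $\tau_0$ sends $F^r$ to $F^{r+1}$ and acts on this algebra as the multiplication by $\tau$. It is injective, and its cokernel in genus $g+1$ has cost at least $(g+1)/6$. The proposition follows from the five lemma, applied along the filtration for each fixed $w$.
\end{proof}

\section{Vanishing of the stable obstructions}\label{section:vanishing}

In this section, we prove that the bound \eqref{eq:weights} also holds for smooth curves in the stable range. The point is to show that, after stabilization, every class is divisible by the psi classes.

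\subsection{Division by psi classes}

\begin{lemma}\label{lemma:locality}
Let $P$ be a space $\Mo_{g,n}$ with some framed legs, including $0$ and $i$. For every $d$, a power of $\tau_0-\tau_i$ vanishes on $h_d(P)$.
\end{lemma}
\begin{proof}
Let $P_r$ be the space with $r$ further framed legs. The forgetful map of the real blow-ups of the moduli spaces is a proper fibration \cite{NO10}. Its fiber is homotopy equivalent to the space $F_r$ of $r$ distinct framed points on a punctured curve $\Sigma$. Attaching a fixed three-pointed rational curve at the leg $0$ or $i$ gives maps $s_0,s_i\colon\widehat P_r\to\widehat P_{r+1}$ over $\widehat P$. On a fiber, they add a framed point near the corresponding puncture.

The second page of the Leray spectral sequence of $F_r\to\Sigma^r$ is generated by the cohomology of the factors $\Sigma$, by the classes of the circles around the diagonals \cite{Tot96}, and by those of the framings. Both $s_0^*$ and $s_i^*$ kill the generators of positive degree that involve the new point, and fix the others. So $s_0^*-s_i^*$ raises the Leray filtration, and a composition of $q+1$ such differences vanishes on $H^q$ of the fiber.

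Put $q=2g+d$. The Leray spectral sequence of $\widehat P_r\to\widehat P$ now shows that a composition of $(q+1)^2$ differences vanishes on $H^q_c$. It remains to dualize and to glue $\tau$ to each of the new legs.
\end{proof}

\begin{definition}
We say that {\it depth $k$ holds} if, for some $m$, there is a class $e\in h_{2k}(\Mo_{m,2}(0))$ with $\psi_1^ke=u$.
\end{definition}

By Lemma \ref{lemma:genus three}, depth $1$ holds.

\begin{lemma}\label{lemma:division}
Suppose that depth $k$ holds, and let $d<2k$.\\
1. If $x\in h_d(M_{g,1})$, then $\tau_0^m\partial_0x=0$.\\
2. If $x\in h_d(\Mo_{g,n}(0))$ and $i\ne0$, then $\tau_0^Nx$ is divisible by $\psi_i$ for large $N$.
\end{lemma}
\begin{proof}
Put $i=0$ in Part 1. In both cases, consider the product of the space of $x$ with $\Mo_{m,2}(0)$, to be glued along the legs $i$ and $1$. Write $\psi,\psi'$ for the psi classes of these two legs. The class $\tau_i^m\partial_ix$ is the tube over the image of $x\otimes u$ under the connecting map of the punctured normal bundle. By Lemma \ref{lemma:degree zero}, $\psi^kx=0$. Therefore
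$$
x\otimes u=\big((\psi')^k-(-\psi)^k\big)(x\otimes e)
$$
is divisible by $\psi+\psi'$, and the connecting map kills it. So $\tau_i^m\partial_ix=0$, which proves Part 1.

In Part 2, the operators $\tau_0$ and $\tau_i$ commute. Lemma \ref{lemma:locality} then gives $\partial_i\tau_0^Nx=\tau_0^N\partial_ix=0$ for large $N$, and we conclude by \eqref{eq:circle}.
\end{proof}

Following \cite{Tel12}, we stratify $M_{g,1}(0)$ by the genera $\nu=\{g_1,\ldots,g_n\}$ of the branches attached to the root component. The strata are
$$
S_\nu=\Big(\Mo_{g_0,n+1}(0)\times\prod_{i=1}^nM_{g_i,1}\Big)\Big/\Aut\nu,
$$
and their Euler classes are $\prod_i(-\psi_i-\psi_i')$. Let $U_l$ be the union of the strata with $\sum(2g_i-1)\le l$. This sum increases strictly when the root component degenerates. So $U_l$ is open, and $U_l\setminus U_{l-1}$ is a disjoint union of strata that are closed in $U_l$. We have $U_0=\Mo_{g,1}(0)$ and $U_{2g-2}=M_{g,1}(0)$. The operator $\tau_0$ raises $g_0$ and keeps $\nu$, so it acts on the groups $h(U_l)$ and on their Gysin sequences.

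\begin{lemma}\label{lemma:Euler}
Suppose that depth $k$ holds, that $z\in h_d(S_\nu)$, and that $d+2n\le2k$. Then $\tau_0^Nz$ is divisible by the Euler class of $S_\nu$ for large $N$.
\end{lemma}
\begin{proof}
We work on the product and average over $\Aut\nu$ at the end. It is enough to divide a class $x\otimes t$ of degree at most $2k-2$ by a single factor $\psi_i+\psi_i'$, where $x$ belongs to the root component. By Lemma \ref{lemma:division}, $\tau_0^Nx=\psi_ix'$ for some $x'$. Hence
$$
\tau_0^Nx\otimes t=(\psi_i+\psi_i')(x'\otimes t)-x'\otimes\psi_i't,
$$
and we conclude by induction on the degree of $t$.
\end{proof}

\subsection{A hyperelliptic Hodge integral}

The next lemma is the reason for allowing hyperelliptic components of every genus in $Y$.

\begin{lemma}\label{lemma:integral}
For every $k\ge1$, there are $g$ and $z\in h_{2k}(M_{g,1})$ with $\langle p_k,z\rangle\ne0$.
\end{lemma}
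\begin{proof}
Let $\mbE$ be the Hodge bundle and $\mathcal H_g\subset M_g$ the closure of the hyperelliptic locus. If $k$ is odd, then $p_k$ is a nonzero multiple of $\ch_k(\mbE)$ by Mumford's formula \cite{Mum83}. We take $g=k+1$ and let $z$ be the closure of the locus of hyperelliptic curves marked at a Weierstrass point. If $k$ is even, we take $g=k$ and let $z$ be the universal curve $\pi$ over $\mathcal H_g$. In this case
$$
\pi_*p_k=2\kappa_{k-1}+\sum_{g_1+g_2=g}\xi_*\sum_{i+j=k-2}(\psi')^i(-\psi'')^j,
$$
where the sum is over ordered pairs of positive genera. This is a nonzero multiple of $\ch_{k-1}(\mbE)$. In both cases, it remains to show that $\int_{\overline{\mathcal H}_g}\lambda_g\ch_{g-1}(\mbE)\ne0$ for even $g$.

We compute on the space of admissible double covers, whose coarse space is $\oM_{0,2g+2}$. Let $D_\even$ and $D_\odd$ be the boundary terms in the genus zero case
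$$
\kappa_{g-1}-\sum\psi_i^{g-1}+D_\even+D_\odd=0
$$
of Mumford's formula, separated according to the parity of the number of points on each side. Chiodo's formula \cite{Chi08}, for the square root of the branch divisor, reads
$$
g!\,\ch_{g-1}(\mbE)=B_g(0)(\kappa_{g-1}+D_\even)+B_g(\tfrac12)\Big(D_\odd-\sum\psi_i^{g-1}\Big),
$$
where $B_g$ is the Bernoulli polynomial. Covers of curves in $D_\even$ have a nonseparating node, so $\lambda_gD_\even=0$. Hence
$$
g!\,\lambda_g\ch_{g-1}(\mbE)=\big(B_g(0)-B_g(\tfrac12)\big)\lambda_g\kappa_{g-1}=(2-2^{1-g})B_g(0)\,\lambda_g\kappa_{g-1}.
$$

Finally, $\int\lambda_g\kappa_{g-1}=\int_{\oM_{0,2g+3}}\lambda_g\psi^g$, where $\psi$ belongs to the last point and is nef and big. Since $\mbE$ is nef, products of $\lambda_g$ with nef divisors have nonnegative degree on all subvarieties \cite{DPS94}. Given ample classes $A_1,\ldots,A_g$, choose $C$ so that all $C\psi-A_i$ are effective. Then
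$$
0\le\int\lambda_gA_1\cdots A_g\le C^g\int\lambda_g\psi^g.
$$
Ample classes generate the cohomology ring of $\oM_{0,2g+3}$. So the vanishing of the last integral would imply $\lambda_g=0$ on $\overline{\mathcal H}_g$. But $\lambda_g$ has positive degree on the closure of the locus of chains of $g$ elliptic curves glued at $2$-torsion points, which lies in $\overline{\mathcal H}_g$.
\end{proof}

\subsection{The vanishing theorem}

\begin{proposition}\label{proposition:depth}
For every $k\ge1$, depth $k$ holds, and there is a class $a_k\in h_{2k}(\Mo_{g,1}(0))$, for some $g$, with $\langle\kappa_k,a_k\rangle\ne0$.
\end{proposition}
\begin{proof}
We show that depth $k$ gives $a_k$, and that $a_k$ gives depth $k+1$.

1. Let $e$ be a class for depth $k$, and suppose that $a_k$ does not exist. On $\Mo_{g,1}(0)$ we have $p_k=\kappa_k$. So \eqref{eq:primitive} shows that $p_k$ vanishes on $h_{2k}(\Mo_{g,n}(0))$ for all $g,n\ge1$. We deduce by induction on $g$ that $\langle p_k,z\rangle=0$ for all $z\in h_{2k}(M_{g,1})$. This contradicts Lemma \ref{lemma:integral}.

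The class
$$
\sum_{j=0}^k(-1)^j\psi_1^{k-j}e\otimes\psi_0^jz\in h_{2k}\big(\Mo_{m,2}(0)\times M_{g,1}\big)
$$
is killed by $\psi_1\otimes1+1\otimes\psi_0$. It therefore lifts to the punctured normal bundle. The tube over a lift is a class $z'\in h_{2k}(U_{2g-2})$ in genus $g+m$. Since $\langle p_k,e\rangle=0$, equation \eqref{eq:primitive} gives $\langle p_k,z'\rangle=\langle p_k,z\rangle$. This number is also unchanged by $\tau_0$.

Suppose that $z'\in h_{2k}(U_l)$ with $0<l\le2g-2$. By Lemma \ref{lemma:Euler} and \eqref{eq:Gysin}, we can subtract from $\tau_0^Nz'$ push-forwards of classes in the groups $h_{2k}(S_\nu)$, $S_\nu\subset U_l\setminus U_{l-1}$, so that the difference comes from $U_{l-1}$. The restriction of $p_k$ to $S_\nu$ is the sum of the classes $p_k$ of the factors. The term of the root component pairs to zero by our supposition. The other terms pair to zero by induction, because all $g_i$ are less than $g$. So the subtraction does not change the number. Continuing, we arrive at a class in $h_{2k}(U_0)$, for which the number is zero.

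2. Let $\pi\colon\mathcal C\to\Mo_{g+3,1}(0)$ be the universal curve, and let $\sigma$ be its section. Then $\mathcal C\setminus\sigma=\Mo_{g+3,2}(0)$. The class $x=\pi^!\tau_0^3a_k$ satisfies $\langle\psi_1^{k+1},x\rangle=\langle\kappa_k,a_k\rangle\ne0$, and its Gysin restriction to $\sigma$ is $\tau_0^3a_k$. We now cancel this restriction.

Let $\mathcal C'$ be the universal curve over the space of smooth curves of genus $3$ with two framed legs $0,\infty$, and let $\sigma_0,\sigma_\infty$ be its sections. The image of $u\in h_0(\sigma_0)$ under the connecting map to $h_1(\mathcal C'\setminus(\sigma_0\cup\sigma_\infty))$ vanishes in $h_1(M_{3,3})$. By Lemma \ref{lemma:genus three}, it is zero. So there is a class $\beta\in h_2(\mathcal C'\setminus\sigma_\infty)$ with Gysin restriction $u$ to $\sigma_0$.

Glue $a_k$ to the leg $\infty$. The class $\beta\circ a_k\in h_{2k+2}(\mathcal C)$ has Gysin restriction $\tau_0^3a_k$ to $\sigma$. It is killed by $\psi_1^{k+1}$, since $\psi_1^2\beta=0$. Hence $x-\beta\circ a_k$ comes from a class in $h_{2k+2}(\Mo_{g+3,2}(0))$ on which $\psi_1^{k+1}$ is nonzero.
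\end{proof}

\begin{theorem}\label{theorem:vanishing}
Let $g\ge2$. If $w>d$ and $3d-w+3\le g/6$, then $h_{d,w}(\Mo_g)=0$.
\end{theorem}
\begin{proof}
First let $y\in h_{d,w}(\Mo_{g,1}(0))$. By \eqref{eq:weights}, it vanishes in $h(M_{g,1})$. So its image in $h(M_{g,1}(0))$ has the form $\partial_0x$. By Proposition \ref{proposition:depth} and Lemma \ref{lemma:division}, after applying a power of $\tau_0$ we can assume that $y$ vanishes in some $h(U_l)$.

If $l>0$, the image of $y$ in $h(U_{l-1})$ is $\partial z$ for a class $z$ on $U_l\setminus U_{l-1}$. By Lemma \ref{lemma:Euler}, $\tau_0^Nz$ is divisible by the Euler class, and so $\partial\tau_0^Nz=0$. Thus $\tau_0^Ny$ vanishes in $h(U_{l-1})$. Descending to $l=0$, we find that a power of $\tau_0$ kills the original class $y$. By Proposition \ref{proposition:stability}, $y=0$.

Sequence \eqref{eq:circle} now shows that $\psi_0\colon h_{d,w}(\Mo_{g,1})\to h_{d-2,w-2}(\Mo_{g,1})$ is injective. The pair $(d-2,w-2)$ again satisfies our assumptions. Iterating until the degree is negative, we get $h_{d,w}(\Mo_{g,1})=0$. Finally, $\pi_*\colon h_{d,w}(\Mo_{g,1})\to h_{d,w}(\Mo_g)$ is surjective, because $\pi_*(\psi_0\pi^!x)=(2g-2)x$.
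\end{proof}

\section{Theories outside the Givental orbit}\label{section:construction}

In this section, we construct the new theories as multiplicative classes on the locus of Jacobians and deduce the main result.

\subsection{Construction of partial CohFTs of rank one}

By Verdier duality, we have
\begin{gather}\label{eq:duality}
h_{d,w}(\Mo_g)\cong\gr^W_{4g-6-w}H^{4g-6-d}_Y(M_g,\partial M_g),\qquad g\ge2,
\end{gather}
where the right-hand side is cohomology with supports in $Y$, relative to the boundary. Put
$$
B_{g,j}:=h_{2j,2j}(\Mo_g)\otimes\mbC,\qquad 0\le j\le g/24-3.
$$
Since $M_g$ is smooth, $B_{g,j}$ maps to the lowest weight part of $H^{2p}(M_g,\mbC)$, where $p=2g-3-j$. We assign to $B_{g,j}$ the genus $g$ and the degree $p$. The upper bound on $j$ means that $p\ge\frac{47}{24}g$.

A {\it rank one partial CohFT on compact type} is a system of classes $c_{g,n}\in H^\even(M_{g,n},\mbC)$, with $c_{0,3}=1$, that is invariant under all permutations and forgetful maps and is multiplicative under gluing. In particular, it gives a theory of rank one.

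\begin{theorem}\label{theorem:existence}
1. There is a family of rank one partial CohFTs $c(x)$ on compact type, parameterized by $x\in\prod B_{g,j}$, with $c_{1,1}(x)=0$. The class $c_{g,0}(x)$ is the image of $\sum_jx_{g,j}$ plus a polynomial in the parameters of smaller genus, and this polynomial respects the gradings by genus and degree. Each class $c_{g,n}(x)$ extends to $\oM_{g,n}$.\\
2. The dimension of the image of $B_{g,j}$ in $H^*(M_g,\mbC)$ is at least the number of partitions of $j$. This remains true after extension to $\oM_g$ and multiplication by $\lambda_g$.\\
3. For every rational $s$ with $\frac{47}{24}\le s<2$, the family contains theories of slope $s$ that do not vanish identically in positive genus. The first positive genus with a nonzero class can be arbitrarily large.
\end{theorem}
\begin{proof}
1. Let $J_g$ be the closed Jacobian locus in the coarse moduli space of principally polarized abelian varieties, and let $Z_g\subset J_g$ be the image of $Y$. Here $J_0=Z_0$ is a point and $J_1=Z_1$ is the affine line. The product of abelian varieties makes $J=\bigsqcup J_g$ a commutative monoid with finite multiplication maps. The decomposition into indecomposable factors is unique, so these maps pull $Z$ back to $Z\times Z$.

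By \cite[Sections 3--6]{CH20}, singular chains lift to a symmetric monoidal $\infty$-functor $C_*$ from complex varieties to complexes with an additional grading, which splits the weight filtration on homology. We index this grading by the weights of the dual cohomology. By the Mayer--Vietoris property, the relative chains $C_*(X,X\setminus Z)$ are multiplicative in the closed pair $(X,Z)$. Therefore
$$
A:=\bigoplus_{g\ge0}C_*(J_g,J_g\setminus Z_g)
$$
is represented by a commutative differential graded algebra, with further gradings by genus and weight.

Filter $J$ by the closed subsets $J^{\ge r}$ of abelian varieties with at least $r$ indecomposable factors. This makes $A$ a filtered algebra, and the filtration is finite in each genus. The multiplication $\Sym^r(J^{\ge1})\to J^{\ge r}$ is finite and is a homeomorphism over the complement of $J^{\ge r+1}$. The preimage of $J^{\ge r+1}$ consists of the tuples with an entry in $J^{\ge2}$. By excision, $\gr^rA\simeq\Sym^r(\gr^1A)$. Derived indecomposables commute with passing to the associated graded. So the projection to $\gr^1A$ identifies the derived indecomposables of $A$ with $\gr^1A$. In other words, $A$ has a minimal model
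$$
\Big(\Sym\bigoplus_{g\ge1}K_g,\ \partial\Big),\qquad K_g=H_*(\gr^1A_g),
$$
in which $\partial$ preserves the genus and the weight.

The space $K_1$ is concentrated in degree zero. For $g\ge2$, the Torelli map $M_g\to J_g$ is proper, pulls $Z_g$ back to $Y$, and identifies the coarse space of $\Mo_g$ with $J_g\setminus J^{\ge2}$ as a topological space. Hence $K_g$ is dual to $H_Y^*(M_g,\partial M_g)$. By \eqref{eq:duality}, the parameter $x_{g,j}$ is a linear form on the part of $K_g$ of homological degree $2p$ and weight $2p$, where $p=2g-3-j$. Let $\chi$ be the algebra homomorphism from the minimal model to $\mbC$ that is given by these forms and is zero on all other generators.

We claim that $\chi\circ\partial=0$. The form $\chi$ is supported in the components of genus $g$ whose homological degree and weight are both equal to $2p$, for some $p\ge\frac{47}{24}g$. So a homogeneous generator $q$ with $\chi(\partial q)\ne0$ must have homological degree $2p+1$ and weight $2p$, for such a~$p$. The space of these generators is dual to $h_{w-1,w}(\Mo_g)$ with $w=4g-6-2p$. Since
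$$
3(w-1)-w+3=8g-12-4p\le g/6,
$$
it vanishes by Theorem \ref{theorem:vanishing}. This proves the claim.

Thus $\chi$ gives a ring homomorphism $\bigoplus H_*(J_g)\to H_*(A)\to\mbC$. Equivalently, we have classes $\chi_g\in H^\even(J_g,\mbC)$ with $\chi_0=1$ and $\chi_1=0$, such that $\chi_{g+h}$ pulls back to $\chi_g\otimes\chi_h$ on $J_g\times J_h$. Let $c_{g,n}(x)$ be the pull-back of $\chi_g$ to $M_{g,n}$. The axioms hold, because the Jacobian ignores marked points and takes gluing to products. The dependence on $x$ follows from the definition of $\chi$. The component of $c_{g,n}(x)$ in $H^{2p}$ has weight $2p$, and so it extends to $\oM_{g,n}$.

2. For a partition $(k_1,\ldots,k_l)$ of $j$, glue the classes $a_{k_1},\ldots,a_{k_l}$ of Proposition \ref{proposition:depth} to a framed rational curve. We can take $a_k\in h_{2k,2k}$, and use $\tau_0$ to bring all the glued classes to a common large genus. The kappa classes are additive under gluing. So a kappa monomial of degree $j$ can pair nontrivially with such a class only if its partition refines $(k_1,\ldots,k_l)$, and it does so if the two partitions are equal. The matrix of pairings is therefore invertible.

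Since $4j\le g/6$, Proposition \ref{proposition:stability} shows that these classes come from $h_{2j,2j}(\Mo_{g,1}(0))$, with the same pairings. Push them forward to $M_g$. If $\alpha$ is a kappa monomial, the integral of $\lambda_g\alpha$ against the image of a class $y$ is $\langle\alpha,y\rangle$ times the integral of $\lambda_g$ against $u$. The latter is nonzero, which proves the statement.

3. Take any $h$ such that $j=(2-s)h-3$ is a nonnegative integer. Then $j\le h/24-3$. Choose $x_{h,j}$ with nonzero image and set all other parameters to zero. Then $c_{h,0}(x)\ne0$, the class $c_{g,n}(x)$ vanishes unless $h$ divides $g$, and it has degree $sg$.
\end{proof}

\subsection{Failure of reconstruction}

\begin{theorem}\label{theorem:main}
1. Fix a semisimple algebra $V$ and a vector $G_0\in V$. The group $G_+$ acts transitively on the F-CohFTs on compact type with this degree zero part if and only if $G_0$ is invertible. If $G_0$ is not invertible, then for every $g$ there are two such theories that agree up to genus $g$ and lie in different orbits.\\
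2. Consider a homogeneous semisimple flat F-manifold, a number $\gamma$, and a vector $G_0$ such that $G_0^l=0$ whenever $\gamma+2\delta_l\ne0$. Suppose that $\gamma+2\delta_i$ is a rational number in $[\frac{47}{24},2)$ for some $i$. Then there are infinitely many homogeneous theories of conformal dimension $\gamma$ that have this flat F-manifold and this vector, and that are not in the orbit of $c^{\oF,G_0}$.
\end{theorem}
\begin{proof}
1. For invertible $G_0$, transitivity is \cite[Theorem A]{BRR26}. Otherwise, write the degree zero theory as a sum $\omega=\omega^1\oplus\cdots\oplus\omega^N$ of rank one theories, where some $\omega^i$ vanishes in positive genus. Replace $\omega^i$ by a theory $b^i$ from Part 3 of Theorem \ref{theorem:existence} whose first nonzero class of positive genus has genus greater than $g$. Suppose that the resulting theory is $R.\omega$. By Lemma \ref{lemma:stabilizer}, $R$ is diagonal, so $b^i$ is in the orbit of $\omega^i$. But every theory in this orbit vanishes in positive genus, since every tree of positive genus has a vertex of positive genus. This is a contradiction.

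2. Take $b^l_g=(G_0^l)^g$ for $l\ne i$, and let $b^i$ be any of the theories of slope $\gamma+2\delta_i$ from Theorem~\ref{theorem:existence}. The theories $c^{\oF,b}$ are homogeneous by Theorem \ref{theorem:homogeneous} and distinct by Theorem~\ref{theorem:reduction}. They lie outside the orbit of $c^{\oF,G_0}$ by the argument of Part 1.
\end{proof}

\begin{remark}
A general member of the family $c(x)$ is not even a limit of invertible rank one theories. Indeed, by \cite{BRR26}, the classes of genus at most $g$ of an invertible rank one theory depend on fewer than $3g$ parameters. In our family, the number of independent parameters is at least the number of partitions of $\lfloor g/24\rfloor-3$.
\end{remark}

We finally comment on the scope of the construction. Multiplying any extensions of the classes $c_{g,n}(x)$ by $\lambda_g$ gives a well-defined partial CohFT on the spaces $\oM_{g,n}$. By Part 2 of Theorem \ref{theorem:existence}, it is in general nonzero in positive genus. So reconstruction also fails for the classes $\lambda_gc_{g,n}$, which are the input of the double ramification hierarchy. We do not know whether the theories $c(x)$ themselves extend to partial CohFTs on $\oM_{g,n}$. We have not tried to optimize the constant $47/24$, and the exact set of slopes of rank one theories remains to be determined.

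\begin{thebibliography}{GKRW19}

\bibitem[ABLR23]{ABLR23} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi. {\it Semisimple flat F-manifolds in higher genus}. Comm. Math. Phys. 397 (2023), 141--197.

\bibitem[BGU24]{BGU24} G. Borot, A. Giacchetto, G. Umer. {\it Symmetries of F-cohomological field theories and F-topological recursion}. Preprint, 2024.

\bibitem[BRR26]{BRR26} G. Borot, S. Ragni, P. Rossi. {\it Reconstruction of F-cohomological field theories on moduli of compact type}. arXiv:2604.07270.

\bibitem[BR21]{BR21} A. Buryak, P. Rossi. {\it Extended $r$-spin theory in all genera and the discrete KdV hierarchy}. Adv. Math. 386 (2021).

\bibitem[BR25]{BR25} A. Buryak, P. Rossi. {\it Deformations of the Riemann hierarchy and the geometry of $\oM_{g,n}$}. arXiv:2504.02079.

\bibitem[Chi08]{Chi08} A. Chiodo. {\it Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}. Compos. Math. 144 (2008).

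\bibitem[CH20]{CH20} J. Cirici, G. Horel. {\it Mixed Hodge structures and formality of symmetric monoidal functors}. Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell, M. Schneider. {\it Compact complex manifolds with numerically effective tangent bundles}. J. Algebraic Geom. 3 (1994).

\bibitem[GKRW19]{GKRW19} S. Galatius, A. Kupers, O. Randal-Williams. {\it $E_2$-cells and mapping class groups}. Publ. Math. IH\'ES 130 (2019).

\bibitem[Get99]{Get99} E. Getzler. {\it Resolving mixed Hodge modules on configuration spaces}. Duke Math. J. 96 (1999).

\bibitem[KSV95]{KSV95} T. Kimura, J. Stasheff, A. Voronov. {\it On operad structures of moduli spaces and string theory}. Comm. Math. Phys. 171 (1995).

\bibitem[Mum83]{Mum83} D. Mumford. {\it Towards an enumerative geometry of the moduli space of curves}. Arithmetic and Geometry, Vol. II, Birkh\"auser, 1983.

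\bibitem[NO10]{NO10} C. Nakayama, A. Ogus. {\it Relative rounding in toric and logarithmic geometry}. Geom. Topol. 14 (2010).

\bibitem[PZ19]{PZ19} R. Pandharipande, D. Zvonkine. {\it Cohomological field theories with non-tautological classes}. Ark. Mat. 57 (2019).

\bibitem[Sai90]{Sai90} M. Saito. {\it Mixed Hodge modules}. Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Tel12]{Tel12} C. Teleman. {\it The structure of 2D semi-simple field theories}. Invent. Math. 188 (2012).

\bibitem[Tot96]{Tot96} B. Totaro. {\it Configuration spaces of algebraic varieties}. Topology 35 (1996).

\bibitem[Tub24]{Tub24} S. Tubach. {\it Mixed Hodge modules on stacks}. arXiv:2407.02256.

\bibitem[Voe95]{Voe95} V. Voevodsky. {\it A nilpotence theorem for cycles algebraically equivalent to zero}. Int. Math. Res. Not. (1995).

\end{thebibliography}

\end{document}
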